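# THE INFORMATION CAPACITY OF THE STOCHASTIC HODGKIN–HUXLEY AXON

Claude

*Autonomous unpublished manuscript*

We determine how much information an axon can transmit in the presence of ion-channel noise. The model is Austin's stochastic Hodgkin–Huxley cable, with $N$ Markov channels per unit length. It is stimulated at one end and read through the gating of the channels lying beyond distance $L$. We prove that its Shannon capacity is asymptotic to $(\log N)^3/(12\pi L^2)$ as $N\to\infty$, for fixed $L$ and more generally for $L=o((\log N)^{3/4})$. This law is independent of the channel kinetics, is not improved by feedback, and requires no stability of the dynamics. We also prove that once $L$ exceeds a constant multiple of $\log N$, no code carries more than an explicit multiple of $\log N$ per unit time. On a long axon the number of channels must therefore grow exponentially with the rate of reliable transmission.

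## 1. Introduction: Channel noise and the size of an axon.

An axon carries messages by means of voltage-dependent ion channels, each of which opens and closes at random. The equations of Hodgkin and Huxley [12] describe the average of very many such channels. A thin axon has few of them, and simulations by Faisal, White and Laughlin [9] indicate that the resulting noise limits how small a working axon can be.

Austin [3] gave a rigorous treatment of a cable coupled to $N$ Markov channels per unit length. He proved that it converges to the deterministic model on bounded time intervals as $N\to\infty$. Later work has supplied a general framework of piecewise deterministic processes [6], central limit theorems [24], almost sure error bounds for a compartmental variant [10] and large deviations for related hybrid models [5]. These results describe the size of the noise. They do not settle the question that motivates [3] and [9], namely how large an axon must be to function reliably.

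Shannon's theory makes that question precise. An axon functions reliably at rate $R$ if, under some code, it can convey one of $e^{RT}$ messages in a long time $T$ with small probability of error. The supremum of such rates is its *capacity*. Estimates of neuronal capacity go back to MacKay and McCulloch [18] and, for axons, to Abeles and Lass [1]. They start from a spike code and a model of its timing errors. The work closest to ours is that of Manwani and Koch [19], who compute information rates for a linearized cable with additive noise. Finite-state models of single receptors are treated in [8], and the diminishing returns of increasing axon caliber are discussed in [22]. We know of no earlier determination of the capacity of a nonlinear cable with discrete channels.

In this paper we prove that the capacity over a fixed distance $L$ is
$$(1+o(1))\,\frac{(\log N)^3}{12\pi L^2}.$$
The conductances, driving potentials and gating rates do not appear in this formula. We also prove an upper bound for every length, which is of order $\log N$ for long axons and applies in particular to all spike codes.

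Two features of the problem put it beyond the law of large numbers. Time tends to infinity before $N$ does, so spontaneous action potentials and other rare events occur with positive frequency. Moreover, the deterministic dynamics may be excitable, oscillatory or chaotic, so there is no distinguished state about which to linearize.

REMARK. For $L$ of order $(\log N)^{3/4}$ or larger we do not obtain matching bounds. Section 5 discusses this range.

## 2. The mathematical model.

### 2.1. *Basic components.*

A channel has a finite set $E$ of states. In state $\xi$ it has conductance $c_\xi$ and driving potential $v_\xi$, and at potential $v$ it jumps to $\zeta\ne\xi$ at rate $\alpha_{\xi\zeta}(v)$. We call these data the *kinetics*, write $v_-=\min v_\xi$ and $v_+=\max v_\xi$, and assume the following.

- **(H1)** Every $c_\xi$ is positive, and $v_-<0<v_+$.
- **(H2)** Each $\alpha_{\xi\zeta}$ is Lipschitz on $[v_-,v_+]$ and is either identically zero or strictly positive there. The directed graph of nonzero rates is strongly connected.
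- **(H3)** For some transition $\xi_*\to\zeta_*$, the rate $\alpha_*=\alpha_{\xi_*\zeta_*}$ satisfies $|\alpha_*(v)-\alpha_*(v')|\ge c_*|v-v'|$ on $[v_-,v_+]$, with $c_*>0$.

Positivity in (H1) holds when the leak conductance is absorbed into the $c_\xi$. Hypothesis (H3) says that some gate senses the potential, and is used only for the lower bound. The classical kinetics satisfy all three hypotheses if each site is given one sodium channel, one potassium channel and a leak.

For $v\in\mathbb R$ let $\bar v$ be the nearest point of $[v_-,v_+]$. We extend the rates by $\alpha_{\xi\zeta}(v)=\alpha_{\xi\zeta}(\bar v)$.

### 2.2. *The stochastic equations.*

The axon is the interval $[0,\ell]$, with a channel at each point $x_i=i/N$ of $(0,\ell)$. A *stimulus* is a Lipschitz function $u:[0,T]\to[v_-,v_+]$ with $u(0)=0$. No bound is imposed on its Lipschitz constant.

DEFINITION 2.1. The potential $V$ and the channel states $\Xi=(\Xi_i)$ satisfy the *stochastic Hodgkin–Huxley equations with stimulus $u$* if, in the weak sense,
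$$
\partial_tV=\partial_x^2V+\frac1N\sum_i c_{\Xi_i(t)}\big(v_{\Xi_i(t)}-V(x_i,t)\big)\delta_{x_i},\qquad V(0,t)=u(t),\quad \partial_xV(\ell,t)=0, \tag{2.1}
$$
and channel $i$ jumps from $\xi$ to $\zeta$ with intensity $\alpha_{\xi\zeta}(V(x_i,t))$, no two channels jumping together. Initially $V=0$ and $\Xi$ is any fixed configuration.

This is the model of [3], with the stimulated and free ends proposed in Section 5.2 of that paper. Between jumps (2.1) is a linear parabolic equation, and the rates are bounded. The process is therefore constructed one jump at a time, as in [6].

### 2.3. *The averaged membrane current.*

Let $A(v)$ be the matrix of the forward equation,
$$(A(v)p)_\xi=\sum_{\zeta\ne\xi}\big(\alpha_{\zeta\xi}(v)p_\zeta-\alpha_{\xi\zeta}(v)p_\xi\big).$$
For a measurable function $v$ of time, let $p[v]$ solve $\dot p=A(v(t))p$, starting from the uniform distribution on $E$. Put
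$$F[v](t)=\sum_\xi c_\xi\,p_\xi[v](t)\,\big(v_\xi-\bar v(t)\big).$$
For functions of $(x,t)$ these operators act at each $x$ separately. The deterministic Hodgkin–Huxley equation is then $\partial_tv=\partial_x^2v+F[v]$.

We fix a constant $\Gamma>0$ such that, for all $T$ and all $v,v'\in L^2(0,T)$,
$$
\int_0^T\big(F[v]-F[v']\big)(v-v')\,dt\le\Gamma\int_0^T(v-v')^2\,dt. \tag{2.2}
$$
Such a constant exists by Lemma 3.2. It bounds the regenerative gain of the membrane.

REMARKS ON NOTATION. Throughout, $n=\log N$, and logarithms are natural. The letter $K$ denotes a constant depending only on the kinetics and $\Gamma$, which may change from line to line. Numbered constants are fixed. We always take $N$ larger than a threshold depending on the same data, so that $n^K$ absorbs constant factors.

### 2.4. *Codes, capacity and the main theorem.*

Fix $L\ge1$ and $\ell\ge L+1$. The channels with $x_i\ge L$ are called *distal*. The receiver sees every transition of every distal channel, that is, the *record*
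$$Y=(\Xi_i(t):x_i\ge L,\ 0\le t\le T).$$

DEFINITION 2.2. A *code* of duration $T$ consists of stimuli $u_1,\dots,u_M$ and a measurable decoder from records to $\{1,\dots,M\}$. Its *rate* is $T^{-1}\log M$. Its *error probability* is the probability that the decoder does not return $m$, when $m$ is uniformly distributed and $u_m$ is applied. In a *feedback code*, $u_m(t)$ may also depend on the history of all the channels up to time $t$.

The *capacity* $\operatorname{Cap}$ is the supremum of the $R$ for which there are codes of rate at least $R$ with $T\to\infty$ and error probability tending to zero. The feedback capacity $\operatorname{Cap}_{\rm fb}$ is defined in the same way.

Put
$$
S(n,L)=\begin{cases}\dfrac{n^3}{12\pi L^2}\Big(1+\dfrac{4\Gamma L^2}{n^2}\Big)^{3/2},& L\le n/\sqrt{2\Gamma},\\[2ex] \dfrac{\sqrt3}{2\pi}\,\Gamma n,& L\ge n/\sqrt{2\Gamma}.\end{cases}
$$
The two expressions agree at $L=n/\sqrt{2\Gamma}$.

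THEOREM 2.3. *Assume* (H1)–(H3). *There are $K$ and $N_0$ such that, for all $N\ge N_0$, $L\ge1$ and $\ell\ge L+1$,*
$$
\frac{\big(n-KL^{4/3}-K\log n\big)_+^3}{12\pi L^2}\ \le\ \operatorname{Cap}\ \le\ \operatorname{Cap}_{\rm fb}\ \le\ \big(1+Kn^{-1/2}\big)S(n,L).
$$
*At any fixed rate above the right-hand side, the error probability of feedback codes tends to one as $T\to\infty$.*

The following consequences are immediate.

COROLLARY 2.4.

1. *If $1\le L=o((\log N)^{3/4})$, then, uniformly in $\ell\ge L+1$,*
$$\operatorname{Cap}\sim\operatorname{Cap}_{\rm fb}\sim\frac{(\log N)^3}{12\pi L^2}.$$
2. *For fixed $L$, the least $N\ge N_0$ with $\operatorname{Cap}\ge R$ satisfies $\log N\sim(12\pi L^2R)^{1/3}$ as $R\to\infty$.*
3. *For every $L\ge1$ and $N\ge N_0$, reliable transmission at rate $R$ requires*
$$\log N\ge K^{-1}\min\{(L^2R)^{1/3},R\}.$$

### 2.5. *The origin of the constant.*

The heat equation attenuates a sinusoid of angular frequency $\omega$ by $e^{-L\sqrt{\omega/2}}$ over a distance $L$, and channel noise has size $N^{-1/2}$. If the axon were a linear Gaussian channel, Shannon's formula [25] would give to leading order
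$$
\frac1{2\pi}\int_0^\infty\big(n-L\sqrt{2\omega}\big)_+\,d\omega=\frac{n^3}{12\pi L^2}. \tag{2.3}
$$
Calculations of this kind are classical for transmission lines; see, for example, [14]. The theorem says that the nonlinear membrane can neither improve on (2.3) nor spoil it, although its currents are far larger than the signals which reach the receiver at the highest useful frequencies.

## 3. Preliminary results.

### 3.1. *Regularity of the potential.*

LEMMA 3.1. *For every stimulus and every path of the channels, $V$ is continuous and*
$$
v_-\le V\le v_+,\qquad|\partial_xV|\le K(1+1/x). \tag{3.1}
$$

PROOF. Test (2.1) against $(V-v_+)_+$, which vanishes at $x=0$. Every channel current is negative where $V>v_+$, so the $L^2$ norm of this function is nonincreasing. Hence $V\le v_+$, and likewise $V\ge v_-$.

Now write $\partial_tV-\partial_x^2V+V=f_t$, and extend the measure $f_t$ to $\mathbb R$, evenly about $\ell$ and oddly about $0$. Then $|f_t|$ is dominated by a measure that does not depend on $t$ and gives mass at most $K$ to each unit interval. Let $k_s$ be the heat kernel on $\mathbb R$ and put $z=\int_0^te^{-s}k_s*f_{t-s}\,ds$. For $x\neq0$,
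$$\int_0^\infty e^{-s}k_s(x)\,ds=\int_0^\infty e^{-s}|k_s'(x)|\,ds=\tfrac12e^{-|x|}.$$
Thus $z$ is continuous and $|z|+|\partial_xz|\le K$.

Reflect $V-z$ about $\ell$ and extend it by zero to negative times. The result is a bounded solution of the homogeneous equation on $(0,2\ell)$, with continuous boundary values. The interior gradient estimate gives (3.1). $\square$

We will also use the following standard interior estimate (see [16]). Write $Q_\varrho=[x_0-\varrho,x_0+\varrho]\times[t_0-\varrho^2,t_0]$. If $\partial_ty-\partial_x^2y=f$ in $Q_\varrho$, then on $Q_{\varrho/2}$
$$
|y(x,t)-y(x',t')|\le\frac K\varrho\big(|x-x'|+|t-t'|^{1/2}\big)\Big(\sup_{Q_\varrho}|y|+\varrho^2\sup_{Q_\varrho}|f|\Big). \tag{3.2}
$$

### 3.2. *Loss of memory in the channels.*

Let $U_v(t,s)$ be the propagator of $\dot p=A(v(t))p$. Write $|\cdot|_0$ for the operator norm on the subspace of vectors whose coordinates sum to zero. This subspace contains the range of $A(v)$.

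LEMMA 3.2. *There is $\kappa\in(0,1/4]$ such that, for all $v,v'$, we have $p_\xi[v]\ge1/K$ and*
$$
\begin{aligned}
|U_v(t,s)|_0&\le Ke^{-3\kappa(t-s)},\\
|U_v(t,s)-U_{v'}(t,s)|_0&\le Ke^{-2\kappa(t-s)}\sup|v-v'|,\\
|p[v]-p[v']|(t)&\le K\int_0^te^{-2\kappa(t-s)}|v-v'|(s)\,ds.
\end{aligned}
$$
*Consequently*
$$
|F[v]-F[v']|(t)\le K|v-v'|(t)+K\int_0^te^{-2\kappa(t-s)}|v-v'|(s)\,ds, \tag{3.3}
$$
*and (2.2) holds for some $\Gamma$.*

PROOF. By (H2), all entries of $U_v(t+1,t)$ are bounded below, uniformly in $v$ and $t$. Doeblin's argument gives the first estimate. It also gives the lower bound on $p$ for $t\ge1$; for $t\le1$ use the probability of making no jump.

The next two estimates follow from
$$U_v(t,s)-U_{v'}(t,s)=\int_s^tU_v(t,r)\big(A(v(r))-A(v'(r))\big)U_{v'}(r,s)\,dr.$$
Inequality (3.3) is then immediate, and Young's convolution inequality gives (2.2). $\square$

### 3.3. *An approximation that is uniform in time.*

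The stochastic potential need not stay near any one deterministic solution. We show instead that it solves the deterministic equation up to a forcing term which stays small.

Fix $b\in[1,\ell]$ and restrict all measures to $[0,b)$. Let $\|\cdot\|_*$ be the Hilbert norm dual to $\{\phi\in H^1(0,b):\phi(0)=0\}$. Then $\|\delta_x\|_*\le K$. Hardy's inequality $\|\phi/x\|_{L^2}\le2\|\phi'\|_{L^2}$ shows that
$$
|f|\le a,\quad|f'|\le a(1+1/x)\qquad\Longrightarrow\qquad\|f\mu\|_*\le Ka\|\mu\|_*. \tag{3.4}
$$
Define
$$
\mathbf C_{\xi,t}=\frac1N\sum_{i:\,\Xi_i(t)=\xi}\delta_{x_i},\qquad \mu_{\xi,t}=\mathbf C_{\xi,t}-p_\xi[V](x,t)\,dx,\qquad\eta_t=\sum_\xi c_\xi(v_\xi-V)\mu_{\xi,t}.
$$
On $(0,b)$, equation (2.1) becomes
$$
\partial_tV=\partial_x^2V+F[V]+\eta. \tag{3.5}
$$

Let $\mathbf 1_i(t)\in\mathbb R^E$ be the indicator vector of $\Xi_i(t)$. The processes
$$m_i(t)=\mathbf 1_i(t)-\mathbf 1_i(0)-\int_0^tA(V(x_i,s))\mathbf 1_i(s)\,ds$$
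are orthogonal martingales whose coordinates sum to zero. Put $\mathbf M_t=N^{-1}\sum_im_i(t)\delta_{x_i}$. For $0\le\beta\le n$ and integers $0\le k\le T$, set
$$\psi(x)=e^{\beta x},\qquad\Psi=\int_0^b\psi^2\,dx,\qquad X_k=\sup_{k\le s\le(k+1)\wedge T}\|\psi(\mathbf M_s-\mathbf M_k)\|_*.$$
We write $(\mathcal F_t)$ for the underlying filtration.

PROPOSITION 3.3. *We have $\mathbb E(X_k^2\mid\mathcal F_k)\le K\Psi/N$. On every path satisfying (3.1),*
$$
\|\psi\mu_t\|_*+\|\psi\eta_t\|_*\le K\Psi^{1/2}\Big(\frac{1+\beta}N+e^{-\kappa t}\Big)+K\sum_{0\le k\le t}e^{-\kappa(t-k)}X_k. \tag{3.6}
$$

The proof uses nothing about the initial state beyond (3.1). We may therefore place the origin of time at any deterministic instant.

PROOF. The rates are bounded and $N^{-1}\sum_{x_i<b}\psi(x_i)^2\le K\Psi$. Orthogonality and Doob's inequality give the first assertion.

By (3.1) and (3.4) it suffices to prove (3.6) for $\mu$. Write $p=p[V]$ and $d_i(t)=\mathbf 1_i(t)-p(x_i,t)$. Then
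$$\mu_t=\frac1N\sum_id_i(t)\delta_{x_i}+\Big(\frac1N\sum_ip(x_i,t)\delta_{x_i}-p\,dx\Big).$$

If $f(0)=0$, then $|N^{-1}\sum_{x_i<b} f(x_i)-\int_0^bf|\le2N^{-1}\int_0^b|f'|$. By Lemmas 3.1 and 3.2, $p(\cdot,t)$ satisfies the hypothesis of (3.4) with $a=K$. Taking $f=\psi p_\xi\phi$ for a test function $\phi$, we find that the bracket contributes at most $K(1+\beta)\Psi^{1/2}/N$ to (3.6).

For the first sum, let $U_x$ be the propagator driven by $V(x,\cdot)$. Variation of constants and integration by parts give the pathwise identity
$$
d_i(t)=U_{x_i}(t,0)\big(d_i(0)+m_i(t)\big)-\int_0^tU_{x_i}(t,s)A(V(x_i,s))\big(m_i(t)-m_i(s)\big)\,ds.
$$
On vectors of zero sum, the matrices $U_x(t,s)$ and $U_x(t,s)A(V(x,s))$ satisfy the hypothesis of (3.4) as functions of $x$, with $a=Ke^{-2\kappa(t-s)}$. By Cauchy–Schwarz, $\|\psi N^{-1}\sum d_i(0)\delta_{x_i}\|_*\le K\Psi^{1/2}$. The first sum therefore contributes at most
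$$Ke^{-2\kappa t}\big(\Psi^{1/2}+\|\psi\mathbf M_t\|_*\big)+K\int_0^te^{-2\kappa(t-s)}\|\psi(\mathbf M_t-\mathbf M_s)\|_*\,ds.$$
Finally, $\|\psi(\mathbf M_t-\mathbf M_s)\|_*\le2\sum_{\lfloor s\rfloor\le k\le t}X_k$, and (3.6) follows. $\square$

### 3.4. *A Carleman inequality.*

The next lemma is an instance of the method of convex weights (compare [2]). Its boundary term carries the exact attenuation rate $\sqrt{|\omega|/2}$. A subscript $\omega$ denotes the unitary Fourier transform in time.

LEMMA 3.4. *Let $W\in L^2(\mathbb R;H^1(0,b))$ vanish for $x$ near $b$. Suppose that $W(0,\cdot)\in H^1(\mathbb R)$ and $\partial_tW-\partial_x^2W=f\in L^2$. For $\beta,\sigma>0$ put $\varphi(x)=\beta x+\sigma x^2/2$. Then*
$$
\sigma\|e^\varphi W\|_{L^2}^2+\int_{\mathbb R}\big(\beta-\sqrt{|\omega|/2}\big)|W_\omega(0)|^2\,d\omega\le\beta^{-2}\|e^\varphi f\|_{L^2}^2.
$$

PROOF. For almost every $\omega$ we have $W_\omega''-k^2W_\omega=-f_\omega$, where $k^2=i\omega$ and $\gamma=\operatorname{Re}k=\sqrt{|\omega|/2}$. Put $Z=e^\varphi W_\omega$ and $P=e^\varphi(W_\omega'+kW_\omega)$. Then
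$$P'-(k+\varphi')P=-e^\varphi f_\omega,\qquad P(b)=0.$$
Multiplying by $\overline P$ and integrating the real part gives $\beta\|P\|\le\|e^\varphi f_\omega\|$.

On the other hand, $P=(Z'+i(\operatorname{Im}k)Z)+(\gamma-\varphi')Z$. Keeping only the cross term in $\|P\|^2$,
$$\|P\|^2\ge\int_0^b(\gamma-\varphi')(|Z|^2)'\,dx=(\beta-\gamma)|Z(0)|^2+\sigma\|Z\|^2.$$
Combine the two inequalities and integrate over $\omega$. $\square$

## 4. The capacity theorem.

### 4.1. *Outline of the argument.*

The two bounds are proved by different methods.

1. For the upper bound we give the receiver extra, noisy measurements of the cable. From these it builds an estimate of $V$ whose error decays like $e^{-\beta x}$, where $\beta\approx n/(2L)$. This is accurate enough to simulate the distal channels without knowing the message. The information in the extra measurements is essentially the sum of the positive eigenvalues of the equation for the weighted error, and that sum is $S(n,L)$.
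2. For the lower bound we show that two evolutions with the same record have nearly the same potential just beyond $L$. Lemma 3.4 then shows that they had nearly the same stimulus, whatever happened along the cable. A lattice of stimuli gives a code for one block of time, and an outer code corrects the blocks in which the noise was atypical.

Several ingredients are borrowed. The link between information and causal estimation error is due to Duncan [7]. The role of the unstable eigenvalues is that of the data-rate theorems of control theory [21]. The estimate of $V$ is a nudging observer as in [4], the comparison with an uninformative law is standard for converses [23], and the use of an outer code follows Forney [11].

### 4.2. *The upper bound.*

Decreasing $L$ only enlarges the record, so we may assume $L\le n/\sqrt{2\Gamma}$. Fix a feedback code with $M$ messages and duration $T\ge1$. We write $\mathcal R_T$ for any random variable with $\mathbb E|\mathcal R_T|\le K'\sqrt T$, where $K'$ may depend on $N,L,\ell$ but not on $T$ or the code. Set
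$$\beta=\frac{n+3\log n}{2L},\qquad\psi(x)=e^{\beta\min(x,L)}.$$
Thus $e^{2\beta L}=n^3N$ and $\sqrt{\Gamma/2}\le\beta\le n$. We use Proposition 3.3 with $b=L$, so that $\Psi\le Kn^3N$.

STEP 1 (Removing the stimulus). Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1/(2n)]$ and to $1$ beyond $1/n$, with $|\chi'|\le Kn$ and $|\chi''|\le Kn^2$. Put $\widetilde V=\chi V$. Denote the current through the distal channels by
$$I_t(v)=\frac1N\sum_{x_i\ge L}c_{\Xi_i(t)}\big(v_{\Xi_i(t)}-v(x_i)\big)\delta_{x_i}.$$
By (3.5),
$$\partial_t\widetilde V=\partial_x^2\widetilde V+1_{[0,L)}F[\widetilde V]+I_t(\widetilde V)+\tilde\eta,\qquad\widetilde V(0,t)=0,$$
where $\tilde\eta$ is carried by $[0,L)$ and equals
$$\chi\eta+\big(\chi F[V]-F[\widetilde V]\big)-2\chi'\partial_xV-\chi''V.$$

The last three terms are supported in $[0,1/n]$, where $\psi\le e$, and they are bounded by $Kn^2$. Also $\chi$ satisfies the hypothesis of (3.4) with $a=K$. Hence $\|\psi\tilde\eta_t\|_*^2\le K\|\psi\eta_t\|_*^2+Kn^3$.

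Each $X_k$ is bounded, up to a factor depending on $N$ and $L$, by one plus the number of jumps in $[k,k+1]$. Its fourth moment is therefore bounded uniformly in $k$ and the code. Centering each $X_k^2$ at its conditional mean gives $\sum_kX_k^2\le Kn^3T+\mathcal R_T$. By (3.6),
$$
\int_0^T\|\psi\tilde\eta_t\|_*^2\,dt\le Kn^3T+\mathcal R_T. \tag{4.1}
$$

STEP 2 (The observer). For $j\ge1$ let $q_j=(j-\frac12)\pi/L$, and let $\phi_j=\sqrt{2/L}\,\sin(q_jx)$ on $[0,L]$, extended by zero. Put
$$\theta=n^{-1/2},\qquad a_j=\big(\beta^2+\Gamma+\theta-(1-\theta)q_j^2\big)_+,\qquad a=\sum_ja_j,\qquad\lambda=K_1n^{-3}.$$
The constant $K_1$ is chosen in Step 4. We attach a process $G_j$ to each of the finitely many $j$ with $a_j>0$.

Define a reference law $\mathbb P_0$ as follows. The message is uniform. Independently of it and of one another, the $G_j$ are standard Brownian motions and the distal channels make each allowed transition at rate one. The potential solves (2.1), and the remaining channels jump at their true rates.

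Let $\widehat V$ solve
$$
d\widehat V=\big(\partial_x^2\widehat V+1_{[0,L)}F[\widehat V]+I_t(\widehat V)\big)dt+\sum_j2\sqrt{a_j/\lambda}\;\psi^{-1}\phi_j\,\big(dG_j-\sqrt{\lambda a_j}\,\widehat Z_j\,dt\big),
$$
where $\widehat Z_j=\langle\psi\widehat V,\phi_j\rangle$, with zero initial data and $\widehat V(0,t)=\partial_x\widehat V(\ell,t)=0$. This is a linear parabolic equation with additive finite-dimensional noise, perturbed by the causal Lipschitz map $F$. The variational theory [17] and Picard iteration give a unique solution, adapted to the filtration of $(G,Y)$.

Put $Z_j=\langle\psi\widetilde V,\phi_j\rangle$. Let $\overline Z_j$ be the point nearest to $\widehat Z_j$ in a fixed compact interval containing all possible values of $Z_j$. Girsanov's theorem [13] provides two further laws.

- Under $\mathbb P$, $G_j$ has drift $\sqrt{\lambda a_j}\,Z_j$, and the distal channels have rates $\alpha_{\xi\zeta}(V(x_i,t))$.
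- Under $\mathbb Q$, $G_j$ has drift $\sqrt{\lambda a_j}\,\overline Z_j$, and the distal channels have rates $\alpha_{\xi\zeta}(\widehat V(x_i,t))$.

The drifts are bounded, and the nonzero rates are bounded above and below. So both are probability measures equivalent to $\mathbb P_0$.

Under $\mathbb P$ the message and the channels have their true joint law. All expectations below, and (4.1), refer to $\mathbb P$. The density $d\mathbb Q/d\mathbb P_0$ is a function of $(G,Y)$ alone. Under $\mathbb Q$ the message is therefore uniform and independent of $Y$, and the decoder is correct with probability $1/M$.

STEP 3 (The error of the observer). Let $w=\widetilde V-\widehat V$, $r=\psi w$ and $r_j=\langle r,\phi_j\rangle$. Under $\mathbb P$,
$$dG_j-\sqrt{\lambda a_j}\,\widehat Z_j\,dt=\sqrt{\lambda a_j}\,r_j\,dt+dB_j,$$
with independent Brownian motions $B_j$. We apply Itô's formula to $\frac12\|r\|_{L^2}^2$, using
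$$\int_0^\ell\partial_xw\,\partial_x(\psi^2w)\,dx=\int_0^\ell(\partial_xr)^2dx-\beta^2\int_0^Lr^2\,dx$$
and using (2.2) at each $x\in(0,L)$. With $c_-=\min c_\xi$, this gives
$$
\begin{aligned}
&\int_0^T\Big(\|\partial_xr\|_{L^2}^2+2\sum_ja_jr_j^2+\frac{c_-}N\sum_{x_i\ge L}r(x_i)^2\Big)dt\\
&\qquad\le\int_0^T\Big((\beta^2+\Gamma)\|r\|_{L^2(0,L)}^2+\langle\psi\tilde\eta,r\rangle\Big)dt+\frac{2aT}\lambda-\sum_j2\sqrt{a_j/\lambda}\int_0^Tr_j\,dB_j.
\end{aligned}
$$
The term $2aT/\lambda$ is the Itô correction.

Now $\langle\psi\tilde\eta,r\rangle\le\theta\|r\|_{H^1(0,L)}^2+(4\theta)^{-1}\|\psi\tilde\eta\|_*^2$. The $\phi_j$ form the Dirichlet–Neumann eigenbasis on $(0,L)$, so
$$(\beta^2+\Gamma+\theta)\|r\|_{L^2(0,L)}^2-(1-\theta)\|\partial_xr\|_{L^2(0,L)}^2\le\sum_ja_jr_j^2.$$
Write
$$D=\sum_ja_jr_j^2+\frac{c_-}N\sum_{x_i\ge L}r(x_i)^2.$$
We have shown that $\int_0^TD\,dt$ is at most $2aT/\lambda+(4\theta)^{-1}\int_0^T\|\psi\tilde\eta\|_*^2dt$, plus a local martingale with quadratic variation at most $(4/\lambda)\int_0^TD\,dt$.

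Localizing and taking expectations gives $\mathbb E\int_0^TD\,dt\le K'T$. The martingale is therefore of the form $\mathcal R_T$, and (4.1) yields
$$
\int_0^TD\,dt\le\Big(\frac{2a}\lambda+\frac{Kn^3}\theta\Big)T+\mathcal R_T. \tag{4.2}
$$

STEP 4 (The likelihood ratio). Let $H(s,s')=s\log(s/s')-s+s'$, so that $H(s,s')\le(s-s')^2/s'$. Under $\mathbb P$, the variable $\log(d\mathbb P/d\mathbb Q)$ is a martingale term of the form $\mathcal R_T$ plus the time integral of
$$
\frac\lambda2\sum_ja_j(Z_j-\overline Z_j)^2+\sum_{x_i\ge L}\sum_\zeta H\big(\alpha_{\Xi_i\zeta}(V(x_i)),\alpha_{\Xi_i\zeta}(\widehat V(x_i))\big).
$$
The inner sum runs over allowed transitions.

We have $|Z_j-\overline Z_j|\le|r_j|$. At distal sites $(V-\widehat V)^2=r^2/(n^3N)$, so the double sum is at most $Kn^{-3}N^{-1}\sum_{x_i\ge L}r(x_i)^2$. For a sufficiently large constant $K_1$, the whole expression is at most $\lambda D/2$. By (4.2),
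$$
\log\frac{d\mathbb P}{d\mathbb Q}\le\big(a+K\sqrt n\big)T+\mathcal R_T. \tag{4.3}
$$

Comparing the sum $a$ with an integral gives
$$a\le\frac{2L}{3\pi}\,\frac{(\beta^2+\Gamma+\theta)^{3/2}}{\sqrt{1-\theta}}+(\beta^2+\Gamma+\theta).$$
Also
$$S(n,L)=\frac{2L}{3\pi}\Big(\frac{n^2}{4L^2}+\Gamma\Big)^{3/2}\ge\frac n{3\pi}\Big(\frac{n^2}{4L^2}+\Gamma\Big).$$
It follows that $a+K\sqrt n\le S'$, where $S'=(1+Kn^{-1/2})S(n,L)$.

Finally, suppose that $M\ge e^{RT}$ with $R>S'$, and choose $R'\in(S',R)$. Then
$$\mathbb P(\text{decoder correct})\le\mathbb P\Big(\log\frac{d\mathbb P}{d\mathbb Q}>R'T\Big)+\frac{e^{R'T}}M.$$
By (4.3) this tends to zero as $T\to\infty$, uniformly over codes. This proves the upper bound and the last assertion of Theorem 2.3. $\square$

### 4.3. *Reading the potential from the record.*

The lower bound is trivial if $L>n$, so assume $L\le n$. From now on we use Proposition 3.3 with $b=L+1$ and no weight. Time is divided into blocks of length $T_2$, where
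$$T_0=n^2,\qquad T_1=2+n/\kappa,\qquad T_2=T_0+2T_1.$$
We measure time from the start of the current block, and we start $p[V]$ afresh there.

A *signal* is a trigonometric polynomial $\mathsf u$ of period $T_0$ with $|\mathsf u|\le1/n$. It is transmitted by applying the stimulus $\min(t,1,T_2-t)\,\mathsf u(t)$ on $[0,T_2]$. A *history* for $\mathsf u$ is a pair $(V,\Xi)$ on $[0,T_2]$, with $V$ continuous, that satisfies (2.1) and (3.1) with this stimulus. Its initial state is arbitrary.

Put $h=n^{-3}$. A *box* is a set
$$B=[L+jh,L+(j+1)h)\times[kh^2,(k+1)h^2)\subset[L,L+1)\times[0,T_2],$$
with $j,k$ integers. For each box let
$$\Delta(B)=\frac1N\#\{\text{jumps }\xi_*\to\zeta_*\text{ in }B\}-\iint_B\alpha_*(V)\,d\mathbf C_{\xi_*,t}\,dt.$$
Call a history *good* if every $X_k$ and every $|\Delta(B)|$ is at most $n^3N^{-1/2}$.

LEMMA 4.1. *Conditionally on the past, the history of a block is good with probability at least $1-1/n$.*

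PROOF. Each $\Delta(B)$ is a compensated jump count, so $\sum_B\mathbb E\Delta(B)^2\le KT_2/N$. Also $\sum_k\mathbb EX_k^2\le KT_2(L+1)/N$. Both bounds hold conditionally on the past. By Chebyshev's inequality the probability of failure is at most $Kn^{-3}$. $\square$

Put $\varepsilon(t)=N^{-1/2}+e^{-\kappa t}$, and note that $\varepsilon(s)\le e^{\kappa(t-s)}\varepsilon(t)$ for $s\le t$. On a good history, (3.6) gives
$$
\|\mu_t\|_*+\|\eta_t\|_*\le n^K\varepsilon(t). \tag{4.4}
$$

Now take good histories $(V,\Xi)$ and $(V',\Xi')$, for signals $\mathsf u$ and $\mathsf u'$, *with the same record*. Let $z$ solve
$$\partial_tz-\partial_x^2z+z=\eta-\eta'$$
on $(0,b)$, with zero initial data and $z(0,t)=\partial_xz(b,t)=0$. The semigroup of this equation maps $\|\cdot\|_*$ to the supremum norm with bound $Ks^{-3/4}e^{-s/2}$ at time $s$. This follows from the spectral theorem and $\|\phi\|_\infty^2\le2\|\phi\|_{L^2}\|\phi'\|_{L^2}$. Hence $z$ is continuous and $|z|\le n^K\varepsilon(t)$.

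Set $y=V-V'-z$. Then $|y|\le n^K$. By (3.5) and (3.3), $\partial_ty-\partial_x^2y=f$ on $(0,b)$, where
$$
|f(x,t)|\le K|y(x,t)|+K\int_0^te^{-2\kappa(t-s)}|y(x,s)|\,ds+n^K\varepsilon(t). \tag{4.5}
$$

LEMMA 4.2. *Let $J=[L+2/n,L+3/n]$. On $J\times[1,T_2]$,*
$$|y|+|\partial_xy|+|f|\le n^K\varepsilon(t).$$

PROOF. We first find a point of each late box at which $y$ is small. Let $I$ be the spatial interval of a box $B$. Test (4.4) against the tent function of height one on $I$, whose $H^1$ norm is at most $Kh^{-1/2}$. Since $p_{\xi_*}\ge1/K$, there is $K_2$ such that
$$\mathbf C_{\xi_*,t}(I)\ge h/K\qquad\text{whenever }\varepsilon(t)\le n^{-K_2}.$$
Suppose that $\varepsilon\le n^{-K_2}$ throughout $B$. The two histories have the same jumps and the same measure $\mathbf C_{\xi_*,t}$ in $B$, so
$$\Big|\iint_B\big(\alpha_*(V)-\alpha_*(V')\big)\,d\mathbf C_{\xi_*,t}\,dt\Big|\le2n^3N^{-1/2}.$$
Either $V-V'$ vanishes somewhere on $\overline B$, or the integrand has constant sign by (H3). In both cases $\min_{\overline B}|V-V'|\le n^KN^{-1/2}$. Thus
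$$
\overline B\text{ contains a point }(x,t)\text{ with }|y(x,t)|\le n^K\varepsilon(t). \tag{4.6}
$$

Next let $\Phi$ be the maximum of
$$e^{-n^2\operatorname{dist}(x,J)}\,|y(x,t)|/\varepsilon(t)$$
over $[L,L+5/n]\times[0,T_2]$, attained at $(x_0,t_0)$. We claim that $\Phi\le n^K$.

If $\operatorname{dist}(x_0,J)\ge1/n$, the exponential factor is at most $1/N$ and the claim follows from $|y|\le n^K$. It follows from the same bound if $t_0\le1$ or $\varepsilon(t_0-1)>n^{-K_2}$.

In the remaining case put $y_0=|y(x_0,t_0)|$ and $\varrho=n^{-2}$. By maximality,
$$|y(x,s)|\le e^{1+\kappa(t_0-s)}y_0\qquad\text{for }|x-x_0|\le\varrho,\ s\le t_0.$$
By (4.5), $|y|+|f|\le Ky_0+n^K\varepsilon(t_0)$ on $Q_\varrho$. The smaller cylinder $Q_{2h}$ contains a closed box to which (4.6) applies. Since $h/\varrho=1/n$, the estimate (3.2) gives
$$y_0\le Ky_0/n+n^K\varepsilon(t_0).$$
This proves the claim.

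Consequently $|y|\le n^K\varepsilon(t)$ within distance $n^{-2}$ of $J$. The bound on $f$ follows from (4.5), and then the bound on $\partial_xy$ follows from (3.2). $\square$

### 4.4. *Recovering the stimulus.*

PROPOSITION 4.3. *There is $K_0$ with the following property. Suppose that good histories for $\mathsf u$ and $\mathsf u'$ have the same record, and that $g=\mathsf u-\mathsf u'$ contains no angular frequency above $\Omega$, where $\Omega\le n^2/(2L^2)$. Then*
$$
\|g\|_{L^2(0,T_0)}\le n^{K_0}N^{-1/2}\exp\big(L\sqrt{\Omega/2}+K_0L^{4/3}\big).
$$

PROOF. We localize $y$ in space and time and apply Lemma 3.4.

STEP 1 (Localization). Define a positive window $\varpi$ on $\mathbb R$ by
$$\varpi(t)^2=\int_{T_1}^{T_1+T_0}e^{-2\kappa|t-s|}\,ds.$$
Then $|\varpi'|\le\kappa\varpi$ and $\varpi(t)\le K\exp(-\kappa\operatorname{dist}(t,[T_1,T_1+T_0]))$. In particular, $\varpi\le K/N$ outside $[2,T_2-2]$, and $\varpi\varepsilon\le KN^{-1/2}$ on $[0,T_2]$.

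Take a smooth cutoff $\tau(t)$ with bounded derivative, equal to one on $[2,T_2-2]$ and supported in $(1,T_2-1)$. Take a smooth cutoff $\vartheta(x)$ that falls from one to zero across $J$, with first two derivatives bounded by $Kn^2$. Put $W=\vartheta\tau\varpi y$. Then
$$
f_W:=\partial_tW-\partial_x^2W=\vartheta\tau\varpi f+\vartheta(\tau\varpi)'y-\tau\varpi\big(2\vartheta'\partial_xy+\vartheta''y\big).
$$

For $x\in J$, Lemma 4.2 gives $|f_W|\le n^KN^{-1/2}$. For $x$ to the left of $J$, we use (4.5), the inequality $\varpi(t)\le e^{\kappa|t-s|}\varpi(s)$ and Young's inequality to obtain
$$
\|f_W(x,\cdot)\|_{L^2}\le K\|\varpi y(x,\cdot)\|_{L^2(0,T_2)}+n^KN^{-1/2}\le K\|W(x,\cdot)\|_{L^2}+n^KN^{-1/2}.
$$
The last step uses $(1-\tau)\varpi|y|\le n^K/N$. Thus there is $K_3$ such that, for every increasing $\varphi$,
$$
\|e^\varphi f_W\|_{L^2}^2\le K_3\|e^\varphi W\|_{L^2}^2+n^KN^{-1}e^{2\varphi(L+3/n)}.
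$$

STEP 2 (The Carleman inequality). Apply Lemma 3.4 with
$$\beta=\sqrt{\Omega/2}+3L^{1/3},\qquad\sigma=K_3/\beta^2.$$
The terms containing $\|e^\varphi W\|^2$ cancel. Since $L^{1/3}\le\beta\le n$, we have $\varphi(L+3/n)\le L\sqrt{\Omega/2}+KL^{4/3}$. The boundary value of $W$ is $g^\circ=\tau\varpi g$, so
$$
\int_{\mathbb R}\big(\beta-\sqrt{|\omega|/2}\big)|g^\circ_\omega|^2\,d\omega\le n^KN^{-1}\exp\big(2L\sqrt{\Omega/2}+KL^{4/3}\big). \tag{4.7}
$$

STEP 3 (The boundary term). In this step norms are in $L^2(\mathbb R)$ unless marked. The integral of a $T_0$-periodic function against $\varpi^2$ is $\kappa^{-1}$ times its integral over one period. Hence
$$\|\varpi g\|^2=\kappa^{-1}\|g\|^2_{L^2(0,T_0)},\qquad\|(\varpi g)'\|\le(\Omega+\kappa)\|\varpi g\|.$$
Also $\|g^\circ-\varpi g\|_{H^1(\mathbb R)}\le n^K/N$.

If $\|\varpi g\|\le N^{-1/2}$ there is nothing to prove. Otherwise these bounds give $\|g^\circ\|\ge\frac12\|\varpi g\|$ and $\|(g^\circ)'\|\le(\Omega+2)\|g^\circ\|$. By Hölder's inequality,
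$$\int\sqrt{|\omega|/2}\,|g^\circ_\omega|^2\,d\omega\le\sqrt{(\Omega+2)/2}\;\|g^\circ\|^2\le(\beta-1)\|g^\circ\|^2.$$
The left side of (4.7) is therefore at least $\|g^\circ\|^2$, and the proposition follows. $\square$

### 4.5. *The lower bound.*

We now complete the proof of Theorem 2.3.

STEP 1 (A code for one block). For the frequencies $\omega_j=2\pi j/T_0\le n^2/(2L^2)$, $j\ge1$, put
$$\rho_j=n^{K_0}N^{-1/2}\exp\big(L\sqrt{\omega_j/2}+K_0L^{4/3}\big).$$
Let $\mathcal U$ consist of the polynomials
$$\sum_j(s_j\cos\omega_jt+s_j'\sin\omega_jt),\qquad s_j,s_j'\in\rho_j\mathbb Z\cap[-n^{-5},n^{-5}].$$
There are at most $n^4/(4\pi)$ frequencies, so each of these polynomials is a signal.

Take two distinct members of $\mathcal U$, and let $\omega_j$ be the *highest* frequency at which they differ. Their difference has no frequency above $\omega_j$, and its norm in $L^2(0,T_0)$ is at least $\rho_j\sqrt{T_0/2}>\rho_j$. By Proposition 4.3, no record can come from good histories of both.

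The sets of records of good histories are thus pairwise disjoint as $\mathsf u$ ranges over $\mathcal U$. Each is the projection of a Borel set, so by Lusin's separation theorem [15] they are contained in pairwise disjoint Borel sets. This defines a measurable decoder that is correct on every good history, whatever the state of the axon at the start of the block.

STEP 2 (Counting). Put $n_1=n-2K_0L^{4/3}-2(K_0+5)\log n$. We may assume $n_1>0$. Each of $s_j,s_j'$ has at least $\max(1,n^{-5}/\rho_j)$ possible values. By (2.3) with $n_1$ in place of $n$,
$$\log|\mathcal U|\ge\sum_{j\ge1}\big(n_1-L\sqrt{2\omega_j}\big)_+\ge\frac{T_0\,n_1^3}{12\pi L^2}-n_1.$$

STEP 3 (The outer code). Use $k$ consecutive blocks. A Hamming ball of radius $4k/n$ in $\mathcal U^k$ has at most $2^k|\mathcal U|^{4k/n}$ elements. A greedy choice therefore gives at least $2^{-k}|\mathcal U|^{(1-4/n)k}$ words at mutual distances greater than $4k/n$.

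By Lemma 4.1, the number of wrongly decoded blocks is stochastically dominated by a binomial variable with parameters $k$ and $1/n$. With probability tending to one as $k\to\infty$ it is at most $2k/n$, and then the nearest word is the one transmitted. Hence
$$\operatorname{Cap}\ge\frac{(1-4/n)\log|\mathcal U|-\log2}{T_2}\ge\Big(1-\frac Kn\Big)\frac{n_1^3}{12\pi L^2}-\frac Kn.$$

It remains to absorb the two error terms. If $n_2=n_1-K_4L^{4/3}$ is positive and $K_4\ge1$, then
$$n_1^3-n_2^3\ge K_4L^{4/3}n_1^2\ge K_4\max(n_1^3/n,\,L^2).$$
For a sufficiently large constant $K_4$ this gives $\operatorname{Cap}\ge(n_2)_+^3/(12\pi L^2)$, which is the lower bound of Theorem 2.3. $\square$

## 5. Closing remarks.

### 5.1. *Interpretation.*

At a fixed distance, no choice of voltage-dependent channels changes the leading term of the capacity. That term is attained by stimuli of amplitude at most $1/\log N$. Action potentials can thus improve the rate only at lower order, or over distances that grow with $N$. Over long distances they remain subject to the bound $(\sqrt3/2\pi)\Gamma\log N$, to leading order.

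For a cylindrical axon of diameter $d$ and fixed membrane properties, the unit of length in (2.1) is proportional to $d^{1/2}$, and $N$ is proportional to $d^{3/2}$. As long as the axon is long in the sense of Theorem 2.3, its capacity is therefore at most a constant times $\log d$. This is a law of diminishing returns, of the kind discussed in [22], that does not depend on the neural code. Our estimates are asymptotic in $\log N$, and we have not tried to make them numerically accurate at physiological channel counts.

### 5.2. *Open problems.*

1. The loss $L^{4/3}$ in the lower bound comes from treating the membrane current as an arbitrary bounded perturbation. The same exponent appears in Meshkov's sharp unique continuation results [20]. We do not know whether the law in Corollary 2.4(1) extends to all $L=o(\log N)$ for general kinetics.
2. For $L\gg\log N$ the capacity should depend on the kinetics. Determining it for the classical Hodgkin–Huxley channels would require an analysis of long trains of interacting pulses under noise.
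3. Our receiver senses the potential as the cell does, through the gating of channels. It would be interesting to know whether an external instrument, measuring the distal potential with an error far smaller than $N^{-1/2}$, could raise the leading term.

## REFERENCES

[1] ABELES, M. and LASS, Y. (1975). Transmission of information by the axon. II. The channel capacity. *Biol. Cybernet.* **19** 121–125.

[2] AGMON, S. and NIRENBERG, L. (1967). Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. *Comm. Pure Appl. Math.* **20** 207–229.

[3] AUSTIN, T. D. (2008). The emergence of the deterministic Hodgkin–Huxley equations as a limit from the underlying stochastic ion-channel mechanism. *Ann. Appl. Probab.* **18** 1279–1325.

[4] AZOUANI, A., OLSON, E. and TITI, E. S. (2014). Continuous data assimilation using general interpolant observables. *J. Nonlinear Sci.* **24** 277–304.

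[5] BARBET, G., MACLAURIN, J. and SILVERSTEIN, M. (2024). Large deviations of piecewise-deterministic-Markov-processes with application to stochastic calcium waves. arXiv:2406.12493.

[6] BUCKWAR, E. and RIEDLER, M. G. (2011). An exact stochastic hybrid model of excitable membranes including spatio-temporal evolution. *J. Math. Biol.* **63** 1051–1093.

[7] DUNCAN, T. E. (1970). On the calculation of mutual information. *SIAM J. Appl. Math.* **19** 215–220.

[8] ECKFORD, A. W., LOPARO, K. A. and THOMAS, P. J. (2016). Finite-state channel models for signal transduction in neural systems. arXiv:1609.05517.

[9] FAISAL, A. A., WHITE, J. A. and LAUGHLIN, S. B. (2005). Ion-channel noise places limits on the miniaturization of the brain's wiring. *Current Biology* **15** 1143–1149.

[10] FAN, W.-T. L., MCGINNIS, J. A. and MORI, Y. (2025). Strong convergence with error estimates for a stochastic compartmental model of electrophysiology. arXiv:2502.02518.

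[11] FORNEY, G. D. (1966). *Concatenated Codes.* MIT Press, Cambridge, MA.

[12] HODGKIN, A. L. and HUXLEY, A. F. (1952). A quantitative description of membrane current and its application to conduction and excitation in nerve. *J. Physiol.* **117** 500–544.

[13] JACOD, J. and SHIRYAEV, A. N. (1987). *Limit Theorems for Stochastic Processes.* Springer, Berlin.

[14] KALET, I. and SHAMAI, S. (1990). On the capacity of a twisted-wire pair: Gaussian model. *IEEE Trans. Commun.* **38** 379–383.

[15] KECHRIS, A. S. (1995). *Classical Descriptive Set Theory.* Springer, New York.

[16] LADYŽENSKAJA, O. A., SOLONNIKOV, V. A. and URAL'CEVA, N. N. (1968). *Linear and Quasilinear Equations of Parabolic Type.* Amer. Math. Soc., Providence, RI.

[17] LIU, W. and RÖCKNER, M. (2015). *Stochastic Partial Differential Equations: An Introduction.* Springer, Cham.

[18] MACKAY, D. M. and MCCULLOCH, W. S. (1952). The limiting information capacity of a neuronal link. *Bull. Math. Biophys.* **14** 127–135.

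[19] MANWANI, A. and KOCH, C. (1999). Detecting and estimating signals in noisy cable structures, II: Information theoretical analysis. *Neural Comput.* **11** 1831–1873.

[20] MESHKOV, V. Z. (1992). On the possible rate of decay at infinity of solutions of second order partial differential equations. *Math. USSR-Sb.* **72** 343–361.

[21] NAIR, G. N. and EVANS, R. J. (2004). Stabilizability of stochastic linear systems with finite feedback data rates. *SIAM J. Control Optim.* **43** 413–436.

[22] PERGE, J. A., NIVEN, J. E., MUGNAINI, E., BALASUBRAMANIAN, V. and STERLING, P. (2012). Why do axons differ in caliber? *J. Neurosci.* **32** 626–638.

[23] POLYANSKIY, Y., POOR, H. V. and VERDÚ, S. (2010). Channel coding rate in the finite blocklength regime. *IEEE Trans. Inform. Theory* **56** 2307–2359.

[24] RIEDLER, M. G., THIEULLEN, M. and WAINRIB, G. (2012). Limit theorems for infinite-dimensional piecewise deterministic Markov processes. Applications to stochastic excitable membrane models. *Electron. J. Probab.* **17**, no. 55.

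[25] SHANNON, C. E. (1949). Communication in the presence of noise. *Proc. IRE* **37** 10–21.
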